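\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mc}{{\mathcal M}_c}
\newcommand{\Dc}{{\mathcal D}_c}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\TG}{{\mathcal T}^{\Gamma}}
\newcommand{\Om}{\Omega_{L_d}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}

\begin{document}

\title[Regularity in Discrete Nonholonomic Mechanics]{A Short Proof of the Regularity Theorem for Discrete Nonholonomic Systems on Lie Groupoids}
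\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Iglesias, Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez which characterizes regular discrete nonholonomic Lagrangian systems on Lie groupoids. Three of its four conditions express the vanishing of the same kernel. When this kernel vanishes, the base point and the constrained momenta are coordinates on the constraint submanifold, and they provide a frame in which the fourth condition can be read off. The argument needs only the definitions and the inverse function theorem. It works point by point, and it shows that the regularity of the unconstrained Lagrangian matters for just one of the conditions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Discrete Lagrangian mechanics, as developed by Moser and Veselov \cite{MV} on products $Q\times Q$ and on Lie groups, was placed in the setting of Lie groupoids by Weinstein \cite{We}. Its Poincar\'e-Cartan sections and Legendre transformations were then studied by Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite{MMM}. Nonholonomic constraints entered the discrete theory with the work of Cort\'es and Mart\'{\i}nez \cite{CM}, which was continued in \cite{FZ,MP}.

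The resulting equations are implicit, so one has to decide when they define a map. For $Q\times Q$, criteria based on the implicit function theorem appear in \cite{CM,MP} (see also \cite{CP} for a more general class of constraints). For an arbitrary Lie groupoid $\Gamma$, the answer is the central result of Iglesias, Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite[Theorem 3.9]{IMMM}. It says that the following properties are equivalent: a nonholonomic Legendre transformation is a local diffeomorphism; two subspaces of the prolongation of $\Gamma$ meet trivially; a certain subbundle of the prolongation is symplectic; and a restricted mixed Hessian of the Lagrangian has no kernel. The local evolution operator is a direct consequence.

The proof in \cite{IMMM} occupies Lemmas 3.5 and 3.6, Theorem 3.7 and Proposition 3.8 of that paper. It introduces a second Lie algebroid, the prolongation of the dual bundle $E_\Gamma^*$, with its canonical symplectic section. The problem is carried there by the prolonged unconstrained Legendre transformations, which must be known to be symplectic isomorphisms on fibers. Complete lifts of sections serve as test vectors, and the symplectic subbundle is finally obtained from a splitting of a coisotropic subbundle. We know of no other proof of the whole theorem.

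In this paper, we prove the theorem without any of these constructions. We use a single identity: pairing with the Poincar\'e-Cartan $2$-section differentiates the momenta along the fibers. This identity shows that the three subspaces whose vanishing is at issue are the same. It also shows that, in the frame supplied by the Legendre transformation, the restricted $2$-section has a matrix of the form $\left(\begin{smallmatrix}*&-I\\ I&0\end{smallmatrix}\right)$.

The ingredients have precedents. For unconstrained systems, the direct computation of the Jacobian of the Legendre transformation is in \cite[Section 3]{MMM2}. Coordinates given by momenta along a basis of the constraint distribution, and block matrices of the above type, are familiar in continuous nonholonomic mechanics from van der Schaft and Maschke \cite{SM} (see also \cite{LMM}); the symplectic subbundle goes back to Bates and \'Sniatycki \cite{BS}. Two easy inclusions used below, $F_h^\perp\subseteq\{0\}\oplus V_h\alpha$ and $W_h\cap F_h^\perp\subseteq\Hc_h\cap\Hc_h^\perp$, already occur in \cite{IMMM}; we prove them again. Our contribution is the observation that the kernel and the frame suffice for the entire theorem.

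The paper is organized in the following way. Section 2 fixes notation and proves the identity. Section 3 contains the theorem, its proof and the construction of the evolution operator. Section 4 gives three small examples which delimit the statements. Results of \cite{IMMM} are numbered as in its arXiv version.

\section{Discrete Unconstrained Lagrangian Systems on Lie Groupoids}

\subsection{Lie groupoids}
We follow the conventions of \cite{IMMM}; a general reference is \cite{Mac}. Let $\Gamma\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target $\beta$, identity section $\epsilon$ and inversion $i$, the product $gh$ being defined when $\beta(g)=\alpha(h)$. Write $l_h$, $r_h$ for the translations, $V\alpha=\ker T\alpha$ and $V\beta=\ker T\beta$. The Lie algebroid $E_\Gamma\to M$ has fibers $(E_\Gamma)_x=V_{\epsilon(x)}\alpha$. We put $m=\dim M$ and $n=\operatorname{rank}E_\Gamma$.

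For $h\in\Gamma$ there are linear isomorphisms
\begin{align*}
(E_\Gamma)_{\alpha(h)}&\to V_h\beta, & a&\mapsto\rvec{a}(h)=-T(r_h\circ i)(a),\\
(E_\Gamma)_{\beta(h)}&\to V_h\alpha, & b&\mapsto\lvec{b}(h)=Tl_h(b).
\end{align*}
Applied to a section $Z$ of $E_\Gamma$, they give the invariant vector fields $\rvec{Z}$ and $\lvec{Z}$.

The \emph{prolongation} of $\Gamma$ is the Lie algebroid $\TG\Gamma=V\beta\oplus V\alpha\to\Gamma$, with anchor $\rho(X,Y)=X+Y$ and with bracket determined by
\begin{equation}\label{bracket}
\lcf(\rvec{Z},\lvec{U}),(\rvec{Z'},\lvec{U'})\rcf=([\rvec{Z},\rvec{Z'}],[\lvec{U},\lvec{U'}]).
\end{equation}
The differential of a $1$-section $\Theta$ is
\begin{equation}\label{dif}
d\Theta(s,t)=\rho(s)(\Theta(t))-\rho(t)(\Theta(s))-\Theta(\lcf s,t\rcf).
\end{equation}

\subsection{Discrete Poincar\'e-Cartan sections}
A smooth function $L_d:\Gamma\to\R$ defines the $1$-sections
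\[
\Theta^-_{L_d}(X,Y)=-X(L_d),\qquad \Theta^+_{L_d}(X,Y)=Y(L_d).
\]
Their difference is exact, and the \emph{Poincar\'e-Cartan $2$-section} is $\Om=-d\Theta^-_{L_d}=-d\Theta^+_{L_d}$. The Lagrangian $L_d$ is \emph{regular} if $\Om$ is nondegenerate. Orthogonal spaces with respect to $\Om$ are denoted by $\perp$. We also set
\[
G_h(a,b)=\Om\big((\rvec{a}(h),0),(0,\lvec{b}(h))\big),\qquad a\in(E_\Gamma)_{\alpha(h)},\quad b\in(E_\Gamma)_{\beta(h)}.
\]

The next identity is a form of the local expression for $\Om$ found in \cite{MMM}.

\begin{lemma}\label{identity}
If $Z$ is a section of $E_\Gamma$, $X,X'\in V_h\beta$ and $Y,Y'\in V_h\alpha$, then
\begin{align}
\Om\big((\rvec{Z}(h),Y'),(0,Y)\big)&=-Y(\rvec{Z}(L_d)),\label{minus}\\
\Om\big((X',\lvec{Z}(h)),(X,0)\big)&=X(\lvec{Z}(L_d)).\label{plus}
\end{align}
In particular, $\{0\}\oplus V_h\alpha$ and $V_h\beta\oplus\{0\}$ are isotropic.
\end{lemma}

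\begin{proof}
Extend $Y,Y'$ to left-invariant vector fields and apply (\ref{dif}) to $\Theta^-_{L_d}$, with $s=(\rvec{Z},Y')$ and $t=(0,Y)$. Both $t$ and $\lcf s,t\rcf$ have zero first component, by (\ref{bracket}). Only the middle term survives, and this gives (\ref{minus}). The same computation with $\Theta^+_{L_d}$ and right-invariant extensions gives (\ref{plus}). For the last assertion, take $Z=0$.
\end{proof}

\section{Discrete Nonholonomic Lagrangian Systems on Lie Groupoids}

\subsection{Discrete nonholonomic Legendre transformations}
A \emph{discrete nonholonomic Lagrangian system} $(L_d,\Mc,\Dc)$ consists of a regular Lagrangian $L_d$, a vector subbundle $\Dc\subseteq E_\Gamma$ of rank $r$ over $M$, and an embedded submanifold $\Mc\subseteq\Gamma$ of dimension $m+r$. Its \emph{Legendre transformations} $\F^\pm:\Mc\to\Dc^*$ cover $\beta$ (for $\F^+$) and $\alpha$ (for $\F^-$), and are given by
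\begin{align*}
\langle\F^-(h),a\rangle&=\rvec{a}(h)(L_d), & a&\in(\Dc)_{\alpha(h)},\\
\langle\F^+(h),b\rangle&=\lvec{b}(h)(L_d), & b&\in(\Dc)_{\beta(h)}.
\end{align*}
The system is \emph{regular} if both maps are local diffeomorphisms.

For $h\in\Mc$, consider the following subspaces of $\TG_h\Gamma$:
\begin{gather*}
W_h=\rho^{-1}(T_h\Mc)=\{(X,Y)\mid X+Y\in T_h\Mc\},\\
F_h=\{\rvec{a}(h)\mid a\in(\Dc)_{\alpha(h)}\}\oplus V_h\alpha,\qquad \Hc_h=W_h\cap F_h,\\
\bar F_h=V_h\beta\oplus\{\lvec{b}(h)\mid b\in(\Dc)_{\beta(h)}\},\qquad \bar\Hc_h=W_h\cap\bar F_h.
\end{gather*}
These are the spaces of \cite[Section 3.2]{IMMM}, where $F_h$ and $\bar F_h$ are described through their annihilators.

We may now prove the regularity theorem. Imposing its conditions at every point of $\Mc$ gives exactly \cite[Theorem 3.9]{IMMM}.

\begin{theorem}\label{main}
For a discrete nonholonomic Lagrangian system $(L_d,\Mc,\Dc)$ and a point $h\in\Mc$, these four conditions are equivalent:
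\begin{enumerate}
\item $\F^-$ is a local diffeomorphism at $h$.
\item $W_h\cap F_h^\perp=\{0\}$.
\item $\dim\Hc_h=2r$ and $\Om$ is nondegenerate on $\Hc_h$.
\item If $b\in(E_\Gamma)_{\beta(h)}$ satisfies $\lvec{b}(h)\in T_h\Mc$ and $G_h(a,b)=0$ for all $a\in(\Dc)_{\alpha(h)}$, then $b=0$.
\end{enumerate}
When they hold, $\Hc$ is a smooth vector subbundle near $h$. The same is true with $\F^+,\bar F,\bar\Hc$ in place of $\F^-,F,\Hc$, and with {\rm(iv)} replaced by
\begin{enumerate}
\item[{\rm(iv$'$)}] If $a\in(E_\Gamma)_{\alpha(h)}$ satisfies $\rvec{a}(h)\in T_h\Mc$ and $G_h(a,b)=0$ for all $b\in(\Dc)_{\beta(h)}$, then $a=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Near $\alpha(h)$, take coordinates $x^1,\dots,x^m$ on $M$ and a basis of sections $Z_1,\dots,Z_r$ of $\Dc$. Define functions on $\Gamma$, near $h$, by
\[
q^\mu=x^\mu\circ\alpha,\qquad p_j=\rvec{Z_j}(L_d).
\]
In the induced coordinates on $\Dc^*$, the map $\F^-$ is the restriction of $(q,p)$ to $\Mc$. Since $\dim\Mc=m+r$, condition (i) is equivalent to the vanishing of
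\[
N=\ker T_h\F^-=\{Y\in T_h\Mc\cap V_h\alpha\mid Y(p_j)=0\text{ for all }j\}.
\]
By (\ref{minus}), a vector $(0,Y)$ is orthogonal to $F_h$ exactly when all the $Y(p_j)$ vanish. Thus,
\begin{equation}\label{kernel}
\{0\}\oplus N=W_h\cap F_h^\perp\cap(\{0\}\oplus V_h\alpha).
\end{equation}

\smallskip
(i) $\Leftrightarrow$ (iv). By (\ref{minus}), $G_h(Z_j(\alpha(h)),b)=-\lvec{b}(h)(p_j)$. So the hypotheses on $b$ in (iv) say that $\lvec{b}(h)\in N$.

\smallskip
(i) $\Leftrightarrow$ (ii). The space $\{0\}\oplus V_h\alpha$ is isotropic and of half dimension, so it is its own orthogonal, $L_d$ being regular. As it is contained in $F_h$, it contains $F_h^\perp$. Hence (\ref{kernel}) reads $\{0\}\oplus N=W_h\cap F_h^\perp$.

\smallskip
(iii) $\Rightarrow$ (i). By (\ref{kernel}), $\{0\}\oplus N$ lies in $\Hc_h$ and is orthogonal to $F_h\supseteq\Hc_h$. Therefore it is zero.

\smallskip
(i) $\Rightarrow$ (iii). Now $(q,p)$ is a chart of $\Mc$ near $h$, and we have on $\Mc$ the vector fields
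\[
P^j=\frac{\partial}{\partial p_j},\qquad Q_j=\sum_\mu\rvec{Z_j}(q^\mu)\frac{\partial}{\partial q^\mu}.
\]
Both $P^j$ and $Q_j-\rvec{Z_j}$ annihilate every $q^\mu$, so they take values in $V\alpha$. Consequently,
\[
e_j=(\rvec{Z_j},\,Q_j-\rvec{Z_j}),\qquad f^j=(0,P^j)
\]
take values in $\Hc$. They span $\Hc$: subtracting a combination of the $e_j$ from an element of $\Hc$ leaves a vector $(0,Y)$ with $Y$ tangent to $\Mc$ and $Y(q^\mu)=0$, that is, a combination of the $f^j$. By (\ref{minus}),
\[
\Om(e_j,f^k)=-P^k(p_j)=-\delta_j^k,\qquad \Om(f^j,f^k)=0.
\]
The matrix of $\Om$ on these $2r$ vectors is thus $\left(\begin{smallmatrix}*&-I\\ I&0\end{smallmatrix}\right)$, which is invertible whatever its first block may be. So they form a smooth frame of $\Hc$, and $\Om$ is nondegenerate on $\Hc$.

\smallskip
For $\F^+$, interchange $\alpha$ with $\beta$, left with right, and the two summands of $\TG\Gamma$. Thus $q^\mu=x^\mu\circ\beta$ and $p_j=\lvec{Z_j}(L_d)$, with $x^\mu$ and $Z_j$ chosen near $\beta(h)$. Identity (\ref{plus}) replaces (\ref{minus}), and the argument is unchanged except that now $\Om(e_j,f^k)=\delta_j^k$.
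\end{proof}

\begin{remark}\label{extra}
The proof gives two refinements.

(a) The implication (iii) $\Rightarrow$ (i) did not use the dimension of $\Hc_h$. So the requirement $\dim\Hc_h=2r$ follows from nondegeneracy.

(b) The regularity of $L_d$ was used only for (i) $\Leftrightarrow$ (ii). Hence (i), (iii) and (iv) are equivalent for every smooth $L_d$. In that generality they are also equivalent to $\Hc_h\cap F_h^\perp=\{0\}$, because
$\{0\}\oplus N\subseteq\Hc_h\cap F_h^\perp\subseteq\Hc_h\cap\Hc_h^\perp$.
\end{remark}

\subsection{Regular systems and nonholonomic evolution operators}
Applying Theorem \ref{main} to both Legendre transformations, we recover \cite[Corollary 3.13]{IMMM}.

\begin{corollary}
Each of the following is necessary and sufficient for the regularity of the system $(L_d,\Mc,\Dc)$:
\begin{enumerate}
\item $W_h\cap F_h^\perp=W_h\cap\bar F_h^\perp=\{0\}$ for all $h\in\Mc$.
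\item $\Hc$ and $\bar\Hc$ are symplectic vector subbundles of rank $2r$ of $(\TG\Gamma|_{\Mc},\Om)$.
\item Conditions {\rm(iv)} and {\rm(iv$'$)} of Theorem \ref{main} hold for all $h\in\Mc$.
\end{enumerate}
\end{corollary}

A pair $(g,h)\in\Mc\times\Mc$ is a \emph{solution} of the discrete nonholonomic Euler-Lagrange equations if $\beta(g)=\alpha(h)$ and $\lvec{Z}(g)(L_d)=\rvec{Z}(h)(L_d)$ for all sections $Z$ of $\Dc$. Equivalently, $\F^+(g)=\F^-(h)$. A \emph{local evolution operator} is a smooth map $\Upsilon$ from an open subset of $\Mc$ to $\Mc$ such that every pair $(g,\Upsilon(g))$ is a solution. For completeness, we include the standard deduction of its existence \cite[Theorem 3.14]{IMMM}.

\begin{corollary}\label{evolution}
Let $(g_0,h_0)$ be a solution for a regular system. There are open neighborhoods $U$ of $g_0$ and $V$ of $h_0$ in $\Mc$, and a diffeomorphism $\Upsilon:U\to V$ with $\Upsilon(g_0)=h_0$, such that $(g,h)\in U\times V$ is a solution if and only if $h=\Upsilon(g)$. Every local evolution operator which sends $g_0$ to $h_0$ agrees with $\Upsilon$ near $g_0$.
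\end{corollary}

\begin{proof}
Choose $U$ and $V$ so that $\F^+|_U$ and $\F^-|_V$ are diffeomorphisms onto the same neighborhood of $\F^+(g_0)=\F^-(h_0)$, and put $\Upsilon=(\F^-|_V)^{-1}\circ\F^+|_U$. An operator sending $g_0$ to $h_0$ maps a neighborhood of $g_0$ into $V$, which proves the last assertion.
\end{proof}

\begin{remark}
The uniqueness clause of \cite[Theorem 3.14]{IMMM}, as printed, does not ask the competing operator to send $g_0$ to $h_0$. Some such condition is necessary, as Section \ref{branches} shows.
\end{remark}

\section{Examples}

\subsection{The discrete nonholonomic particle}
The two halves of Theorem \ref{main} are independent at a given point. To see this, take the example of \cite[Section 4.2]{IMMM} on the pair groupoid $\R^3\times\R^3$, with unit time step. Writing $\Delta x=x_1-x_0$, and so on, we have
\begin{gather*}
L_d=\tfrac12\big((\Delta x)^2+(\Delta y)^2+(\Delta z)^2\big),\qquad
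\Dc=\operatorname{span}\{\partial_x+y\partial_z,\ \partial_y\},\\
\Mc=\{\Delta z=\tfrac12(y_0+y_1)\Delta x\}.
\end{gather*}
On $\Mc$, the momenta for $\F^-$ are $p_1=(1+\tfrac12y_0(y_0+y_1))\Delta x$ and $p_2=\Delta y$. With the source point fixed, their Jacobian with respect to $(\Delta x,\Delta y)$ is triangular, so $N=\{0\}$ exactly when $2+y_0^2+y_0y_1\neq0$. For $\F^+$ the condition is $2+y_1^2+y_0y_1\neq0$. These are the conditions found in \cite{IMMM}. At $(y_0,y_1)=(1,-3)$ only the second one holds.

\subsection{A degenerate Lagrangian}
Condition (ii) of Theorem \ref{main} does require $L_d$ to be regular. On the additive group $\Gamma=\R^2$, take $L_d(x,y)=x^2/2$, $\Dc=\R\,\partial_x$ and $\Mc=\{y=0\}$. Then $\F^\pm(x,0)=x$, so (i) holds, and with it (iii) and (iv) by Remark \ref{extra}. However, $(\partial_y,-\partial_y)$ belongs to $W_h$ and is orthogonal to all of $\TG_h\Gamma$, so (ii) fails.

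\subsection{A system with several evolution operators}\label{branches}
On the same group, take $L_d(x,y)=e^x\cos y$, $\Dc=\R^2$ and $\Mc=\Gamma$. The Hessian of $L_d$ has determinant $-e^{2x}$, and $\F^+=\F^-$ is the gradient of $L_d$. So both the Lagrangian and the system are regular. The identity map and the translation by $(0,2\pi)$ are evolution operators, and they agree nowhere.

\section{Conclusions}

The regularity theorem of \cite{IMMM} follows from Lemma \ref{identity}, the kernel (\ref{kernel}) and the frame $\{e_j,f^j\}$. The first two identify three of its conditions with one another, and the frame exhibits the symplectic subbundle. Since the unconstrained Legendre transformations are never inverted, the criteria extend to degenerate Lagrangians in the form given in Remark \ref{extra}.

\end{document}
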